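\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\hs}[1]{\|#1\|_{\mathrm{HS}}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\h}{\mathscr H}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\id}{\mathfrak I}
\newcommand{\No}{\mathcal N_1}
\newcommand{\Nt}{\mathcal N_2}
\newcommand{\Nth}{\widehat{\mathcal N}_2}
\newcommand{\SL}{\Sigma_{0,\lambda}}
\newcommand{\SLh}{\hat\Sigma_{0,\lambda}}
\newcommand{\stat}{\hat\eta^{TS}_\lambda}
\newcommand{\tth}{\tilde\theta}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

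\begin{document}

\title{A Short Proof of the Separation Bounds for\\ Spectral Regularized Kernel Goodness-of-Fit Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hagrass, Sriperumbudur and Li showed that spectral regularization of the maximum mean discrepancy gives goodness-of-fit tests with minimax optimal separation in $\chi^2$-divergence. We give one short proof of their power theorems for the oracle, concentration and permutation tests. The main simplification is to condition on the permutation instead of the data. The permuted statistic then reduces to a quadratic form in independent vectors, whose moments can be bounded by counting indices, and no permutation quantile has to be estimated. Apart from elementary facts, the only result we quote is Bonami's inequality. The proof keeps the logarithmic dependence on the level and allows any ratio $m/n\ge1$ of sample sizes. It also gives a smaller separation boundary for rough alternatives when the eigenfunctions are not uniformly bounded.
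\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be drawn independently from a distribution $P$ on $\X$. We wish to test $H_0:P=P_0$, where $P_0$ is known and can be sampled. Kernel tests compare the mean elements $\mu_P$ and $\mu_0$ of $P$ and $P_0$ in a reproducing kernel Hilbert space (RKHS), most simply through the maximum mean discrepancy $\norm{\mu_P-\mu_0}$ \citep{Gretton}. \citet{BLY} found that this test is suboptimal against alternatives separated in $\chi^2$-divergence, and that Tikhonov regularization repairs it. They assumed $\mu_0=0$ and uniformly bounded eigenfunctions.

\citet{HSL}, henceforth HSL, removed both assumptions. They weight $\mu_P-\mu_0$ by a regularized inverse $g_\lambda(\Sigma_0)$ of the null covariance operator and study three tests. The \emph{Oracle test} uses $\mu_0$ and $\Sigma_0$ exactly. The \emph{spectral regularized concentration test} (SRCT) and \emph{permutation test} (SRPT) estimate $\mu_0$ from $m$ draws and $\Sigma_0$ from $s$ draws of $P_0$. The main result of HSL is the separation boundary of these tests, that is, a bound on how large $\chi^2(P,P_0)$ must be to guarantee a prescribed power. It appears as their Theorems 4, 9 and 11 (we use the numbering of the arXiv version), the last being the most demanding. We prove all three.

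\subsection{Contributions}

\emph{(i)} In Proposition~\ref{prop:fixed} we analyze the statistic with an arbitrary fixed weight. Under the alternative, the observed statistic is above half its mean with high probability, and a randomly permuted statistic is below that same number. Both claims rest on one pairing identity and one bound on a second moment operator.

\smallskip\noindent
\emph{(ii)} In Theorem~\ref{thm:main} we deduce the power of all three tests. A single application of Markov's inequality handles the Monte Carlo permutations. The estimated covariance enters through one lemma, which we prove directly.

\smallskip\noindent
\emph{(iii)} Corollary~\ref{cor:hsl} recovers the theorems of HSL, with and without uniformly bounded eigenfunctions, including their dependence on the two error probabilities and their conditions on $s$. Corollary~\ref{cor:rates} gives the rates, which improve on theirs for small smoothness.

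\subsection{Comparison to earlier proofs}

\emph{(i)} \textbf{The original proof.} HSL use nine technical lemmas and a series of further lemmas from their two-sample paper \citep{HSL2}, which works with comparable sample sizes. They split the statistic into five terms to bound its variance. They bound the permutation quantile given the data, following \citet{KBW}, and then compare it with its Monte Carlo version. The covariance is controlled by a Bernstein inequality for operator-valued $U$-statistics \citep{SS}. We use none of these results.

\smallskip\noindent
\emph{(ii)} \textbf{Later work.} \citet{HS26} give a streamlined power criterion under the condition that $\Sigma_P$ is dominated by a multiple of a reference covariance. With reference $P_0$, this is automatic when $dP/dP_0$ is bounded, but it is not among the hypotheses of HSL. \citet{LY} treat Tikhonov regularization with polynomial eigenvalue decay, assuming that the regularized kernel is bounded by a multiple of the effective dimension. Both papers assume comparable sample sizes, and their basic power criteria leave the dependence on the level inside the constants. Both still pass through the permutation quantile, its Monte Carlo approximation and an operator concentration bound.

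\smallskip\noindent
\emph{(iii)} \textbf{Borrowed ideas.} Averaging over pairings is due to \citet{Hoeffding}. Random signs within pairs come from \citet{Dumbgen} and \citet{KBW}. Markov's inequality was applied to the number of large permuted statistics by \citet{BKS}, and power guarantees for every number $B\ge\alpha^{-1}-1$ of permutations were obtained by \citet{DDM}. Our parameter $L$ plays the role of the maximal marginal degrees of freedom of \citet{Bach} and \citet{LY}, and \eqref{eq:change} is a centered relative of the quantity in Lemma~5 of the latter. Lemma~\ref{lem:chaos} is a crude inequality of the type in \citet{GLZ}, proved by a counting argument familiar from subgraph counts \citep{JOR}. Lemma~\ref{lem:cov} uses the exchangeable pairs method of \citet{Chatterjee} and \citet{Mackey}. What we add is the way these fit together, in particular the use of high moments conditionally on the permutation.

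\section{Definitions \& Notation}

We write $\norm{\cdot}$ for Hilbert space and operator norms, $\hs{\cdot}$ for the Hilbert--Schmidt norm, and $\norm{Z}_q=(\E|Z|^q)^{1/q}$. The order $\preceq$ is that of self-adjoint operators. Recall that $0\preceq S\preceq S'$ implies $\hs S\le\hs{S'}$. The symbol $\E_0$ denotes integration under $P_0$. We assume throughout:

\smallskip\noindent
$(A_0)$ $\X$ is second countable and carries its Borel $\sigma$-algebra. The RKHS $\h$ has a continuous kernel $K$ with $K(x,x)\le\kappa$.

\smallskip
Put $\mu_P=\int K(\cdot,x)\,dP(x)$, $\mu_0=\mu_{P_0}$ and $\varphi(x)=K(\cdot,x)-\mu_0$. Define $\id:\h\to L^2(P_0)$ by $\id f=\ip{f}{\varphi(\cdot)}$, and let
\[
\Sigma_0=\id^*\id=\E_0[\varphi\otimes\varphi],\qquad \T=\id\id^*.
\]
Then $\Tr\Sigma_0\le\kappa$. Let $\lambda_i$ be the positive eigenvalues of $\T$, with orthonormal eigenfunctions $\tilde\phi_i$, and put $\phi_i=\id^*\tilde\phi_i/\lambda_i$. The vectors $e_i=\sqrt{\lambda_i}\,\phi_i$ form an orthonormal basis of $(\ker\Sigma_0)^\perp$, and $\Sigma_0e_i=\lambda_ie_i$. Let $C=\sup_i\norm{\phi_i}_\infty$, which may be infinite.

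For $0<\lambda\le\norm{\Sigma_0}$, set $\SL=\Sigma_0+\lambda I$ and
\[
\Gamma=\SL^{-1/2}\Sigma_0\SL^{-1/2},\qquad \No=\Tr\Gamma,\qquad \Nt=\hs\Gamma,\qquad L=\min\{\kappa/\lambda,\;C^2\No\}.
\]
Since $0\preceq\Gamma\preceq I$ and $\norm\Gamma\ge\frac12$, both $\No$ and $\Nt$ are at least $\frac12$, and $\Nt^2\le\No$. The separation will be measured against
\[
\rho(r)=\frac{r\Nt}{n}+\frac{r^2L}{n^2},\qquad r\ge1 .
\]

For $P\ll P_0$, write $u=dP/dP_0-1$ and $h=\mu_P-\mu_0$. Given $\theta,M,\Delta>0$, the alternatives are
\[
\PP=\big\{P\ll P_0:\ u\in\operatorname{Ran}(\T^\theta),\ \norm{\T^{-\theta}u}\le M,\ \chi^2(P,P_0)=\norm u^2\ge\Delta\big\}.
\]
For $P\in\PP$ we have $u=\sum_iu_i\tilde\phi_i$ and $h=\id^*u=\sum_i\sqrt{\lambda_i}\,u_ie_i$. Hence, for bounded $g$,
\begin{equation}\label{eq:spectral}
\ip{h}{g(\Sigma_0)h}=\sum_i\lambda_ig(\lambda_i)u_i^2 .
\end{equation}

\section{Statistics with a fixed weight}

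Let $m\ge n\ge2$, and let $X_1^0,\dots,X_m^0$ be i.i.d.\ from $P_0$ and independent of $(X_i)$. For vectors $D=(D_1,\dots,D_n)$ in $\h$, put
\[
U(D)=\frac1{n(n-1)}\sum_{i\ne j}\ip{D_i}{D_j}.
\]
For a bounded positive operator $G$, let $\psi=G^{1/2}\varphi$. The one-sample statistic is $T^O_G=U(\psi(X_1),\dots,\psi(X_n))$, and the two-sample statistic is
\[
T_G=\frac{1}{n(n-1)m(m-1)}\sum_{i\ne j}\sum_{i'\ne j'}\ip{\psi(X_i)-\psi(X^0_{i'})}{\psi(X_j)-\psi(X^0_{j'})}.
\]
Both have mean $\zeta=\ip h{Gh}$. Let $Z=(X_1,\dots,X_n,X_1^0,\dots,X_m^0)$ be the pooled sample. For a permutation $\pi$, let $T_G^\pi$ be $T_G$ computed from $(Z_{\pi(1)},\dots,Z_{\pi(n+m)})$.

\begin{prop}[Fixed weight]\label{prop:fixed}
Let $P\in\PP$, $a,b>0$ and $r\ge1$. Suppose that $G$ is nonrandom and
\[
G\preceq b\,\SL^{-1},\qquad \zeta\ge a\norm u^2,\qquad \norm u^2\ge(900\,b/a)^2\rho(r).
\]
If $\pi$ is a uniform permutation independent of $Z$, then
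\[
\Pb\{T^O_G\le\zeta/2\}\le\frac1r,\qquad \Pb\{T_G\le\zeta/2\}\le\frac1r,\qquad \Pb\{T_G^\pi\ge\zeta/2\}\le e^{-r}.
\]
\end{prop}

The last probability is over $\pi$ and $Z$ jointly. This is all that the permutation test will require.

\section{Spectral regularized tests}

The regularizer $g_\lambda\ge0$ is subject to the conditions of HSL:
\begin{align*}
&(A_1)\quad xg_\lambda(x)\le C_1, &&(A_3)\quad \big(B_3-xg_\lambda(x)\big)x^{2\nu}\le C_3\lambda^{2\nu}\ \text{ for all }\nu\in(0,\xi],\\
&(A_2)\quad \lambda g_\lambda(x)\le C_2, &&(A_4)\quad (x+\lambda)g_\lambda(x)\ge C_4 .
\end{align*}
The constants are positive and do not depend on $\lambda$, and $\xi$ is the qualification. Here $x$ ranges over an interval containing the spectrum of the operator to which $g_\lambda$ is applied.\footnote{This is $[0,\kappa]$ for $\Sigma_0$ and $[0,2\kappa]$ for $\hat\Sigma_0$. HSL write $[0,\kappa]$ but also use the bounds at $\hat\Sigma_0$. The larger interval is explicit in \citet{HS26}.} Put $\tth=\min(\theta,\xi)$ and $\tilde M=\kappa^{\theta-\tth}M$.

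From a further independent sample $Y_1,\dots,Y_s$ of $P_0$, with $s\ge2$, form
\[
\hat\Sigma_0=\frac1{2s(s-1)}\sum_{i\ne j}\big(\varphi(Y_i)-\varphi(Y_j)\big)\otimes\big(\varphi(Y_i)-\varphi(Y_j)\big).
\]
Let $\SLh=\hat\Sigma_0+\lambda I$ and $\Nth=\hs{\SLh^{-1}\hat\Sigma_0}$. The statistics of HSL are
\[
\hat\eta_\lambda=T^O_{g_\lambda(\Sigma_0)},\qquad \stat=T_{g_\lambda(\hat\Sigma_0)}.
\]
At level $\alpha$, the Oracle test compares $\hat\eta_\lambda$ with $\gamma_O$, and SRCT compares $\stat$ with $\gamma_C$, where
\[
\gamma_O=\frac{2(C_1+C_2)\Nt}{n\sqrt\alpha},\qquad
\gamma_C=\frac{12(C_1+C_2)\Nth}{b_1\sqrt\alpha}\Big(\frac1n+\frac1m\Big).
\]
Here $b_1^2=\frac49-\frac{16}{3\sqrt{3c_1}}-\frac{32}{9c_1}$ for some $c_1\ge65$. We only use that $b_1\ge0.08$.

For SRPT, let $\hat\eta^0=\stat$, and let $\hat\eta^1,\dots,\hat\eta^B$ be its values under $B$ uniform permutations of $Z$, drawn independently of the data. The threshold is
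\[
\hat q=\inf\big\{t:\ \#\{0\le i\le B:\hat\eta^i\le t\}\ge(1-\alpha)(B+1)\big\}.
\]

\begin{thm}[Separation boundary]\label{thm:main}
Assume $(A_0)$--$(A_3)$. Let $m\ge n\ge2$, $\alpha,\delta\in(0,1]$ and $0<\lambda\le\norm{\Sigma_0}$. There is a constant $c$, depending only on the constants of the regularizer, such that the following hold for every $P\in\PP$ whenever $\Delta\ge c\tilde M^2\lambda^{2\tth}$.

\smallskip\noindent
\emph{(i) Oracle.} If $\Delta\ge c\big(\rho(\delta^{-1})+\frac{\Nt}{n\sqrt\alpha}\big)$, then $\Pb\{\hat\eta_\lambda>\gamma_O\}\ge1-\delta$.

\smallskip\noindent
For the next two parts, assume also $(A_4)$ and
\begin{equation}\label{eq:s}
s\ge136\,L\log(32\No/\delta).
\end{equation}
\emph{(ii) SRCT.} If $\Delta\ge c\big(\rho(\delta^{-1})+\frac{\sqrt{\No}}{n\sqrt\alpha}\big)$, then $\Pb\{\stat>\gamma_C\}\ge1-2\delta$.

\smallskip\noindent
\emph{(iii) SRPT.} If $\Delta\ge c\,\rho\big(\delta^{-1}+\log\frac1\alpha\big)$ and $B\ge\alpha^{-1}-1$, then $\Pb\{\stat>\hat q\}\ge1-3\delta$.
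\end{thm}

The next result puts this in the form used by HSL. In it, $\gtrsim$ means ``at least a sufficiently large constant times''. The constant may depend on $\kappa$, $M$, $\theta$, the regularizer and, in case (b), on $C$.

\begin{cor}[Theorems 4, 9 and 11 of HSL]\label{cor:hsl}
Assume $(A_0)$--$(A_3)$, and also $(A_4)$ for SRCT and SRPT. Let $m\ge n\ge2$ and $\lambda=d_\theta\Delta^{1/(2\tth)}\le\norm{\Sigma_0}$, where $d_\theta>0$ is a suitable constant. For the Oracle test and SRCT put $t=\delta^{-1}$. For SRPT put $t=\delta^{-1}\log\frac1\alpha$, with $\alpha\le e^{-1}$ and $B\ge\alpha^{-1}-1$. Suppose that one of the following holds, the condition on $s$ being void for the Oracle test:
\begin{align*}
&\text{(a)}\quad \Delta\gtrsim\frac{t^2\Nt}{\lambda n^2}\quad\text{and}\quad s\ge\frac{280\kappa}{\lambda}\log\frac{17920\kappa^2}{\lambda\delta};\\
&\text{(b)}\quad C<\infty,\quad\Delta\gtrsim\frac{t^2\No}{n^2}\quad\text{and}\quad s\ge136\,C^2\No\log\frac{32\No}{\delta}.
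\end{align*}
Then the Oracle test, SRCT and SRPT have power at least $1-\delta$, $1-2\delta$ and $1-3\delta$ uniformly over $\PP$, provided that, respectively,
\[
\Delta\gtrsim\frac{(\alpha^{-1/2}+\delta^{-1})\Nt}{n},\qquad
\Delta\gtrsim\frac{(\alpha^{-1/2}+\delta^{-1})\sqrt{\No}}{n},\qquad
\Delta\gtrsim\frac{t\,\Nt}{n}.
\]
\end{cor}

\begin{rem}
(i) HSL require a larger $s$ for SRCT. For SRPT they require $B\ge3\alpha^{-2}\big(\log\frac2\delta+\alpha(1-\alpha)\big)$ and a lower bound on $n$. Their power bounds for these two tests are $1-4\delta$ and $1-5\delta$. So their statements follow from Corollary~\ref{cor:hsl}.

(ii) The restriction $\alpha\le e^{-1}$ is that of their Lemma A.9, on which their Theorem 11 rests. Theorem~\ref{thm:main} does not need it.

(iii) We prove rejection with a strict inequality, which implies the weak inequality in HSL. The strict form of SRPT is the one for which exchangeability guarantees level $\alpha$.
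\end{rem}

\begin{cor}[Polynomial and exponential decay]\label{cor:rates}
Fix $\alpha$ and $\delta$, assume $(A_0)$--$(A_4)$, and take $m$, $s$, $B$ as in Theorem~\ref{thm:main} and $\lambda=d_\theta\Delta^{1/(2\tth)}$. For large $n$, the three power bounds hold when $\Delta$ is a large constant times
\[
\begin{cases}
\max\Big\{n^{-\frac{4\tth\beta}{4\tth\beta+1}},\ n^{-\frac{4\tth}{2\tth+1}}\Big\}, &\lambda_i\asymp i^{-\beta},\ \beta>1,\\[2mm]
\max\Big\{\frac{\sqrt{\log n}}{n},\ n^{-\frac{4\tth}{2\tth+1}}\Big\}, &\lambda_i\asymp e^{-\tau i},\ \tau>0.
\end{cases}
\]
If $C<\infty$, the second entry of each maximum can be dropped.
\end{cor}

\begin{rem}
When $\tth=\theta$, the first entries are the rates in the minimax lower bound of HSL (Theorem 2). For polynomial decay, that bound covers $\theta\ge\frac12$, and also $\theta\ge\frac1{4\beta}$ if $C<\infty$. When $C=\infty$, HSL attain the first polynomial rate for $\tth\ge\frac12-\frac1{4\beta}$ and obtain $n^{-8\tth\beta/(4\tth\beta+2\beta+1)}$ otherwise. Corollary~\ref{cor:rates} attains the first rate for $\tth\ge\frac12-\frac1{2\beta}$, and is strictly better than theirs for all $\tth<\frac12-\frac1{4\beta}$. The reason is that $L\le\kappa/\lambda$ replaces their factor of order $\kappa\Nt/\lambda$.
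\end{rem}

\section{Discussion}

The three tests differ only in their weight and threshold. In each case the statistic exceeds $\zeta/2$ and the threshold does not. The same argument applies to tests aggregated over a finite grid $\Lambda$ of values of $\lambda$. Such a test rejects whenever one component does, so one applies Theorem~\ref{thm:main} at the best grid point with $\alpha/|\Lambda|$ in place of $\alpha$.

This paper concerns power. The Type-I error bounds and the minimax lower bound of HSL are separate results, which we neither use nor reprove. We do not claim that the second entries in Corollary~\ref{cor:rates} are optimal.

\section{Proofs}

The three lemmas used below are proved in Appendix~\ref{app}.

\subsection{Proof of Proposition~\ref{prop:fixed}}

Rescale $G$ so that $b=1$. Then $a\le1$, because $\zeta\le\ip h{\SL^{-1}h}\le\norm u^2$ by \eqref{eq:spectral}.

\smallskip\noindent
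\emph{Step 1: second moment operators.} Let $S_0=\E_0[\psi\otimes\psi]$ and $S_P=\E_P[\psi\otimes\psi]$. The operator $R=G^{1/2}\SL^{1/2}$ is a contraction, and $\psi=R\,\SL^{-1/2}\varphi$. Hence $S_0=R\Gamma R^*$ satisfies $S_0\preceq I$ and $\hs{S_0}\le\Nt$. By Lemma~\ref{lem:bounded},
\[
\norm{\psi(x)}^2\le4L,\qquad\norm{\psi(x)-\psi(y)}^2\le4L
\]
on a set of full measure for $P_0$, and hence for $P$. For any $A$ with $\hs A=1$, Cauchy--Schwarz gives
\begin{equation}\label{eq:change}
\ip{A}{S_P-S_0}_{\mathrm{HS}}=\E_0\big[u\,\ip{\psi}{A\psi}\big]\le\norm u\big(4L\,\E_0\norm{A\psi}^2\big)^{1/2}\le2\sqrt L\,\norm u ,
\end{equation}
since $\E_0\norm{A\psi}^2=\Tr(AS_0A^*)\le1$. So $\hs{S_0}$ and $\hs{S_P}$ are both at most $\sigma:=\Nt+2\sqrt L\norm u$. The hypothesis $\sqrt{\rho(r)}\le a\norm u/900$ now yields
\begin{equation}\label{eq:small}
\frac{r\sigma}{n}+\frac{r^2L}{n^2}\le\rho(r)+2\norm u\sqrt{\rho(r)}\le\frac{a\norm u^2}{300}\le\frac{\zeta}{300}.
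\end{equation}

\noindent
\emph{Step 2: the observed statistic.} For a permutation $\pi$, put $D^\pi_i=\psi(Z_{\pi(i)})-\psi(Z_{\pi(n+i)})$ for $1\le i\le n$. Then
\begin{equation}\label{eq:pair}
T_G^\pi=\frac1{m!}\sum_\omega U(D^{\pi\omega}),
\end{equation}
where $\omega$ runs over the permutations that fix $1,\dots,n$. Indeed, for $i\ne j$ the pair $(\omega(n+i),\omega(n+j))$ takes each ordered pair of distinct values in $\{n+1,\dots,n+m\}$ equally often.

When $\pi$ is the identity, the terms of \eqref{eq:pair} have a common law. Thus $\operatorname{Var}T_G\le\operatorname{Var}U(D)$, where $D_i=\psi(X_i)-\psi(X_i^0)$. These vectors are i.i.d., with mean $\bar h=G^{1/2}h$ and covariance $S\preceq S_P+S_0$. In particular $\norm{\bar h}^2=\zeta$ and $\hs S\le2\sigma$. The two terms on the right of
\[
U(D)-\zeta=\frac2n\sum_i\ip{\bar h}{D_i-\bar h}+U(D_1-\bar h,\dots,D_n-\bar h)
\]
are uncorrelated. Using \eqref{eq:small} in the last step, we get
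\[
\operatorname{Var}U(D)=\frac{4\ip{\bar h}{S\bar h}}{n}+\frac{2\hs S^2}{n(n-1)}\le\frac{8\zeta\sigma}{n}+\frac{16\sigma^2}{n^2}\le\frac{\zeta^2}{4r}.
\]
Chebyshev's inequality gives the claim for $T_G$. The same computation with $D_i=\psi(X_i)$ gives it for $T^O_G$.

\smallskip\noindent
\emph{Step 3: the permuted statistic.} Let $q$ be the even integer in $[r,r+2)$, so that $2\le q\le2r$. When $\pi$ is uniform, so is each $\pi\omega$. Hence \eqref{eq:pair} gives $\norm{T_G^\pi}_q\le\norm{U(D^\pi)}_q$.

Exchanging $\pi(i)$ and $\pi(n+i)$ preserves the law of $\pi$ and changes the sign of $D_i^\pi$ only. So $U(D^\pi)$ has the same law as $U(\epsilon_1D_1^\pi,\dots,\epsilon_nD_n^\pi)$, where the $\epsilon_i$ are independent uniform signs, independent of $(\pi,Z)$.

Now condition on $\pi$. The $D_i^\pi$ involve disjoint pairs of observations, so they are independent, and $\norm{D_i^\pi}^2\le4L$. Each observation has law $P$ or $P_0$, and $(f-g)\otimes(f-g)\preceq2f\otimes f+2g\otimes g$. Therefore $\hs{\E[D^\pi_i\otimes D^\pi_i\mid\pi]}\le4\sigma$. Lemma~\ref{lem:chaos} gives a bound that does not depend on $\pi$, and with \eqref{eq:small} we obtain
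\[
\norm{T_G^\pi}_q\le\frac{\sqrt2\,q\,(4n\sigma+4qL)}{n(n-1)}\le48\Big(\frac{r\sigma}{n}+\frac{r^2L}{n^2}\Big)\le0.16\,\zeta .
\]
By Markov's inequality, $\Pb\{T_G^\pi\ge\zeta/2\}\le0.32^q\le e^{-r}$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

For $x>0$ we have
\[
xg_\lambda(x)\ge B_3-C_3(\lambda/x)^{2\tth},\qquad \frac{x}{x+\lambda}\ge\frac12-\frac12(\lambda/x)^{2\tth}.
\]
The first inequality is $(A_3)$. The second is clear on considering $x\ge\lambda$ and $x<\lambda$. Insert them in \eqref{eq:spectral}, and use $\lambda^{2\tth}\sum_i\lambda_i^{-2\tth}u_i^2\le\lambda^{2\tth}\tilde M^2\le\norm u^2/c$. For large $c$ this gives
\begin{equation}\label{eq:signal}
\ip h{g_\lambda(\Sigma_0)h}\ge\frac{B_3}2\norm u^2,\qquad \ip h{\SL^{-1}h}\ge\frac14\norm u^2 .
\end{equation}
Note also that $g_\lambda(x)\le(C_1+C_2)/(x+\lambda)$ by $(A_1)$ and $(A_2)$.

\smallskip\noindent
\emph{(i)} Apply Proposition~\ref{prop:fixed} with $G=g_\lambda(\Sigma_0)$, $a=B_3/2$, $b=C_1+C_2$ and $r=\delta^{-1}$. Then $\hat\eta_\lambda>\zeta/2$ with probability at least $1-\delta$. For large $c$ we have $\gamma_O\le2b\Delta/c\le\zeta/2$.

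\smallskip
For the other two parts, condition on $Y_1,\dots,Y_s$ in the event of Lemma~\ref{lem:cov}, which has probability at least $1-\delta$. The weight $G=g_\lambda(\hat\Sigma_0)$ is then fixed. Since inversion reverses the operator order,
\[
\tfrac35C_4\,\SL^{-1}\preceq C_4\,\SLh^{-1}\preceq G\preceq(C_1+C_2)\SLh^{-1}\preceq3(C_1+C_2)\SL^{-1}.
\]
By \eqref{eq:signal}, Proposition~\ref{prop:fixed} applies with $a=3C_4/20$ and $b=3(C_1+C_2)$.

\smallskip\noindent
\emph{(ii)} Take $r=\delta^{-1}$. Then $\stat>\zeta/2$ with conditional probability at least $1-\delta$. Since $\Nth^2\le6\No$ and $m\ge n$, the threshold $\gamma_C$ is at most a constant times $\Delta/c$. So $\gamma_C\le\zeta/2$ for large $c$.

\smallskip\noindent
\emph{(iii)} Take $r=\delta^{-1}+\log\frac1\alpha$, so that $1/r\le\delta$ and $e^{-r}\le\alpha\delta/2$. Again $\stat>\zeta/2$ with conditional probability at least $1-\delta$. Let $J$ be the number of $i\in\{1,\dots,B\}$ with $\hat\eta^i\ge\zeta/2$. Its conditional mean is at most $B\alpha\delta/2$. Since $\alpha(B+1)\ge1$, we have $\lfloor\alpha(B+1)\rfloor\ge\alpha(B+1)/2$. Markov's inequality shows that $J<\lfloor\alpha(B+1)\rfloor$ with conditional probability at least $1-\delta$. In that case $B-J\ge(1-\alpha)(B+1)$ of the permuted values lie below $\zeta/2$, so $\hat q\le\zeta/2$. Adding the three failure probabilities finishes the proof. \qed

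\subsection{Proof of Corollary~\ref{cor:hsl}}

Take $d_\theta=(c\tilde M^2)^{-1/(2\tth)}$. In case (a) we have $L\le2\kappa\Nt/\lambda$, and in case (b) we have $L\le C^2\No$. For SRPT, $\delta^{-1}+\log\frac1\alpha\le2t$. So the conditions on $\Delta$ imply those of Theorem~\ref{thm:main}. In case (b), the condition on $s$ implies \eqref{eq:s}.

In case (a), suppose first that $\lambda\le\kappa^3$, and put $x=\kappa/(\lambda\delta)\ge1$. Then $\kappa x\ge\sqrt x$ and $x\ge\No/\delta$. Hence
\[
280\log(17920\kappa x)\ge140\log(32x)\ge136\log(32\No/\delta),
\]
and \eqref{eq:s} holds.

If $\lambda>\kappa^3$, no concentration is needed. As $\Tr\Sigma_0$ and $\Tr\hat\Sigma_0$ are at most $2\kappa$, both $\SL$ and $\SLh$ lie between $\lambda I$ and $(1+2\kappa^{-2})\lambda I$. Also $\Nth^2\le2\kappa/\lambda\le4\kappa^{-2}\No$. The conclusions of Lemma~\ref{lem:cov} therefore hold surely, with constants depending on $\kappa$. That lemma was the only use of \eqref{eq:s}, so the proof of Theorem~\ref{thm:main} applies with $c$ depending also on $\kappa$. \qed

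\subsection{Proof of Corollary~\ref{cor:rates}}

Since $\Nt\le\sqrt{\No}$, it suffices that $\Delta\gtrsim\sqrt{\No}/n$ and $\Delta\gtrsim L/n^2$, with $\lambda\asymp\Delta^{1/(2\tth)}$. Comparing $\No=\sum_i\lambda_i/(\lambda_i+\lambda)$ with an integral shows that, for small $\lambda$, it is $O(\lambda^{-1/\beta})$ under polynomial decay and $O(\log\frac1\lambda)$ under exponential decay. The first requirement thus gives the first entries. The second gives the second entries, because $L\le\kappa/\lambda$. If $C<\infty$, then $L/n^2\le C^2(\sqrt{\No}/n)^2$, so the first requirement implies the second for large $n$. \qed

\appendix
\section{Technical results}\label{app}

\begin{lem}\label{lem:bounded}
For all $x,y$ in a set of full $P_0$-measure,
\[
\norm{\SL^{-1/2}(\varphi(x)-\varphi(y))}^2\le4L,\qquad\norm{\SL^{-1/2}\varphi(x)}^2\le4L.
\]
Moreover $L\ge\frac14$.
\end{lem}

\begin{proof}
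The first quantity is at most $4\kappa/\lambda$, since $\norm{\varphi(x)-\varphi(y)}^2\le4\kappa$. The projection of $\varphi$ on $\ker\Sigma_0$ has second moment zero, so $\varphi(x)$ lies in the closed span of the $e_i$ for almost every $x$. For two such points the first quantity equals
\[
\sum_i\frac{\lambda_i}{\lambda_i+\lambda}\big(\phi_i(x)-\phi_i(y)\big)^2\le4C^2\No .
\]
Averaging over $y$ gives the second bound, because $\E_0\varphi=0$. Finally, the first quantity has mean $2\No\ge1$ under $P_0\times P_0$, so $4L\ge1$.
\end{proof}

We use Bonami's inequality in the following form (\citealp{Bonami}; \citealp[Theorem 9.21]{OD}). If $Q$ is a real polynomial of degree at most two in independent uniform signs, then $\norm Q_q\le(q-1)\norm Q_2$ for every $q\ge2$.

\begin{lem}\label{lem:chaos}
Let $D_1,\dots,D_n$ be independent random vectors in $\h$ with $\norm{D_i}^2\le\ell$ and $\hs{\E[D_i\otimes D_i]}\le v$. Let $\epsilon_1,\dots,\epsilon_n$ be independent uniform signs, independent of the $D_i$. For every even $q\ge2$,
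\[
\Big\|\sum_{i\ne j}\epsilon_i\epsilon_j\ip{D_i}{D_j}\Big\|_q\le\sqrt2\,q\,(nv+q\ell).
\]
\end{lem}

\begin{proof}
Let $V=\sum_{i\ne j}\ip{D_i}{D_j}^2$. Given the $D_i$, the sum in the statement has second moment $2V$. By Bonami's inequality, it suffices to show that $\E V^{q/2}\le(nv+q\ell)^q$.

Let $F$ be a set of at most $q$ indices, and write $D_F=(D_i)_{i\in F}$. Put $w_i=\ell$ for $i\in F$ and $w_i=v$ otherwise. For $i\ne j$, independence gives
\[
\E\big[\ip{D_i}{D_j}^2\mid D_F\big]=\big\langle\E[D_i\otimes D_i\mid D_F],\,\E[D_j\otimes D_j\mid D_F]\big\rangle_{\mathrm{HS}}\le w_iw_j .
\]
Hence $\E[V\mid D_F]\le(\sum_iw_i)^2\le(nv+q\ell)^2$.

For $k<q/2$, expand $V^k$ as a sum of products. Each product is nonnegative and is a function of $D_F$ for some $F$ with $|F|\le2k$. Conditioning on that $D_F$, term by term, gives $\E V^{k+1}\le(nv+q\ell)^2\,\E V^k$. The claim follows by induction.
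\end{proof}

\begin{lem}\label{lem:cov}
If \eqref{eq:s} holds, then with probability at least $1-\delta$,
\[
\tfrac13\SL\preceq\SLh\preceq\tfrac53\SL\qquad\text{and}\qquad\Nth^2\le6\No .
\]
\end{lem}

\begin{proof}
Put $\hat\Gamma=\SL^{-1/2}\hat\Sigma_0\SL^{-1/2}$. It suffices to show that $\norm{\hat\Gamma-\Gamma}\le\frac23$ and $\Tr\hat\Gamma\le2\No$. Indeed, $\SLh=\SL^{1/2}(I+\hat\Gamma-\Gamma)\SL^{1/2}$, which gives the first assertion, and then $\Nth^2\le\Tr(\SLh^{-1}\hat\Sigma_0)\le3\Tr\hat\Gamma$.

Let $p=\lfloor\log(32\No/\delta)\rfloor\ge1$ and $k=\lfloor s/2\rfloor$. Then $k\ge68pL-\frac12\ge66pL$. For $i\le k$, put
\[
z_i=\SL^{-1/2}\big(\varphi(Y_{2i-1})-\varphi(Y_{2i})\big),\qquad A_i=\tfrac12z_i\otimes z_i .
\]
The $A_i$ are i.i.d.\ with mean $\Gamma$. By Lemma~\ref{lem:bounded}, $\Tr A_i\le2L$ and $A_i^2\preceq2LA_i$. The operator $\hat\Gamma$ is the average of $\bar A=k^{-1}\sum_iA_i$ over all orderings of the $Y$ sample. By Jensen's inequality, expectations of convex functions of $\hat\Gamma$ are at most those of $\bar A$.

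\smallskip\noindent
\emph{The trace.} The inequality $e^x\le1+(e-1)x$ on $[0,1]$ gives $\E e^{k\Tr\bar A/(2L)}\le e^{(e-1)k\No/(2L)}$. Hence
\[
\Pb\{\Tr\hat\Gamma>2\No\}\le e^{-(3-e)k\No/(2L)}\le e^{-p}.
\]

\noindent
\emph{The norm.} Let $W=\bar A-\Gamma$ and $M_j=\E\Tr W^{2j}$ for $1\le j\le p$, and put $t=2j-1$. Obtain $W'$ from $W$ by replacing $A_1$ with an independent copy $A_1'$, so that $A_1-A_1'=k(W-W')$. By symmetry among the $A_i$, and then between $A_1$ and $A_1'$,
\[
M_j=\E\Tr\big[(A_1-A_1')W^t\big]=\frac k2\,\E\Tr\big[(W-W')(W^t-W'^t)\big].
\]
Since $x^{t-1}$ is convex, all real $x,y$ satisfy
\[
(x-y)(x^t-y^t)\le\frac t2(x-y)^2(x^{t-1}+y^{t-1}).
\]
Take orthonormal eigenbases $(f_i)$ of $W$ and $(f'_l)$ of $W'$. Apply this inequality to the eigenvalues of $f_i$ and $f'_l$, multiply by $\ip{f_i}{f'_l}^2$, and sum over $i,l$. The result is the same inequality for traces, with $W,W'$ in place of $x,y$. Using also $(A_1-A_1')^2\preceq2A_1^2+2A_1'^2\preceq4L(A_1+A_1')$ and $W^{t-1}\succeq0$, we find
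\[
M_j\le\frac{t}{2k}\,\E\Tr\big[(A_1-A_1')^2W^{t-1}\big]\le\frac{2tL}{k}\,\E\Tr\big[(A_1+A_1')W^{t-1}\big]\le\frac2{33}\,\E\Tr\big[(W+2\Gamma)W^{2j-2}\big].
\]
The last step uses $2tL/k\le\frac2{33}$ and replaces $A_1$ by $\bar A$ and $A_1'$ by $\Gamma$, which does not change the expectation.

For $j=1$ this reads $M_1\le\frac4{33}\No$. For $j\ge2$, the bounds $\Gamma\preceq I$ and $2x^{2j-1}\le x^{2j}+x^{2j-2}$ give $M_j\le\frac1{33}(M_j+5M_{j-1})$, that is, $M_j\le\frac5{32}M_{j-1}$. Thus $\E\norm{\hat\Gamma-\Gamma}^{2p}\le M_p\le\No(5/32)^p$, and
\[
\Pb\{\norm{\hat\Gamma-\Gamma}>\tfrac23\}\le\No(45/128)^p\le\No e^{-p}.
\]
The two failure probabilities add up to at most $3\No e^{-p}\le3e\delta/32<\delta$.
\end{proof}

\end{document}
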